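\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planar Two-Player Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We determine, for every set of permitted payoffs, the complexity of finding a Nash equilibrium in a two-player game whose non-zero payoffs form a planar graph. A polynomial-time algorithm for win-lose games has been known since 2007. We show that this is the only tractable case, apart from the trivial one where no payoff is positive: any third payoff value makes the problem PPAD-complete. Hardness holds even for 3-sparse imitation games and for well-supported equilibria with error $\Theta(1/n)$. We also give a subexponential-time approximation algorithm for all planar games.
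\end{abstract}

\section{Introduction}
\label{section:introduction}

An equilibrium is a credible prediction of how agents will behave only if the agents have some way of reaching it. Much of algorithmic game theory is therefore devoted to telling apart the games whose equilibria can be computed efficiently from those whose equilibria cannot.

The basic case is that of a \emph{Nash equilibrium} in a two-player (bimatrix) game. Finding one is a problem in the class PPAD~\cite{Papadimitriou1994}, and by the work of Daskalakis, Goldberg, and Papadimitriou~\cite{DGP2009} and of Chen, Deng, and Teng~\cite{CDT2009} it is complete for this class. Hardness survives strong restrictions. It holds for \emph{win-lose} games, where every payoff is $0$ or $1$~\cite{AKV2005}, and for games with at most ten non-zero payoffs in each row and column of each matrix~\cite{CDT2006}. Recently, Batziou, Fearnley, Ghosh, and Savani~\cite{BFGS2026} proved it for win-lose games with at most three. With at most two, win-lose games are solvable in polynomial time~\cite{CDT2006,CLR2006}.

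A different kind of restriction concerns the arrangement of the non-zero payoffs. Join a row and a column by an edge if some player has a non-zero payoff in their common cell, and call the game \emph{planar} if the resulting graph is planar. Addario-Berry, Olver, and Vetta proved the following.

\begin{theorem}[\cite{AOV2007}]
\label{theorem:winlose}
A Nash equilibrium of a planar win-lose game can be found in polynomial time.
\end{theorem}

Datta and Krishnamurthy~\cite{DK2011} extended Theorem~\ref{theorem:winlose} to several larger classes of graphs, again for win-lose games. Both papers work by finding a cycle of the graph on which uniform play is an equilibrium. Ishizuka and Kamiyama~\cite{IK2022}, in the work closest to ours, showed that for planar games with other payoffs it is NP-hard to decide whether a uniform equilibrium exists. This rules out one method, but it does not say how hard it is to find an arbitrary equilibrium. To our knowledge, it has remained open whether planarity helps at all outside the win-lose setting.

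We answer this question for every set of payoffs. Call a game \emph{$P$-valued} if all its payoffs belong to the set $P$.

\begin{theorem}
\label{theorem:dichotomy}
Let $P$ be a fixed set of rational numbers that contains $0$. If $P$ has no positive element, or only one non-zero element, then a Nash equilibrium of a planar $P$-valued game can be found in polynomial time. For every other $P$ the problem is \textnormal{PPAD}-complete.
\end{theorem}

For example, planar games with payoffs in $\{0,1,2\}$ or in $\{-1,0,1\}$ are as hard as general games. So are those with payoffs in $\{0,1,1.001\}$, and thus Theorem~\ref{theorem:winlose} does not tolerate any fixed perturbation of the winning payoff.

The hard case of Theorem~\ref{theorem:dichotomy} follows from a stronger statement. A matrix is \emph{$\ell$-sparse} if each row and each column has at most $\ell$ non-zero entries. An \emph{imitation game}~\cite{MT2010} is one where the payoff matrix of the column player is the identity.

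\begin{theorem}
\label{theorem:hardness}
For every rational $\lambda<1$ with $\lambda\neq 0$ there is a constant $c>0$ such that the following problem is \textnormal{PPAD}-complete: find a $(c/n)$-well-supported equilibrium of a planar $n\times n$ imitation game in which the matrix of the row player is $3$-sparse and has entries in $\{0,1,\lambda\}$.
\end{theorem}

The error term is best possible up to the constant, since in these games uniform play is an $O(1/n)$-well-supported equilibrium. By the standard conversion between the two notions of approximation~\cite[Lemma~3.2]{CDT2009}, it also follows that planar games have no fully polynomial-time approximation scheme unless all of PPAD is solvable in polynomial time.

We reduce from the problem \PC{} of Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM2024}. A reduction of this kind must make the players use every part of the simulated circuit. This is usually done by superimposing a version of matching pennies with large payoffs~\cite{CDT2009,DGP2009}, and sparse cyclic versions of this device appear in~\cite{BFGS2026,CDT2006}. We follow the same idea, but we have no large payoffs and must not create crossings. We thread a single cycle of best responses through a drawing of the circuit, much as the variable cycle is threaded through a planar formula by Lichtenstein~\cite{Lichtenstein1982}. Wherever the cycle meets a wire, it reads the signal and passes on an affine image of it. The gates are arranged so that these distortions cancel, whatever the value of $\lambda$. Crossings between two wires are removed by adding the signals and comparing the sum with each summand, an analogue of the exclusive-or crossover for Boolean circuits~\cite{McColl1981}.

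Our last result shows that planarity does give a speed-up for approximate equilibria, and that the reduction limits its extent.

\begin{theorem}
\label{theorem:algorithm}
An $\eps$-well-supported equilibrium of a planar game with at most $n$ strategies per player and payoffs in $[-1,1]$ can be found in $(n/\eps)^{O(\sqrt n)}$ time, up to a polynomial in the input size. On the other hand, if the problem of Theorem~\ref{theorem:hardness} can be solved in $2^{o(\sqrt n)}$ time for some $\lambda$, then \PC{} on $N$ nodes can be solved in $2^{o(N)}$ time.
\end{theorem}

Section~\ref{section:preliminaries} fixes the notation. In Section~\ref{section:circuits} we construct hard planar circuits, and in Section~\ref{section:threevalued} we turn them into games and prove Theorem~\ref{theorem:hardness}. Section~\ref{section:nonpositive} treats games without positive payoffs and completes the proof of Theorem~\ref{theorem:dichotomy}. Theorem~\ref{theorem:algorithm} is proved in Section~\ref{section:general}.

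\section{Preliminaries}
\label{section:preliminaries}

A bimatrix game $\G=(A,B)$ consists of two rational matrices of the same dimensions. If the row player uses the probability vector $p$ and the column player uses $r$, then row $i$ earns $(Ar)_i$ and column $j$ earns $(p^TB)_j$. The pair $(p,r)$ is an \emph{$\eps$-well-supported equilibrium} if every row played with positive probability earns within $\eps$ of the best row, and likewise for columns. For $\eps=0$ this is a Nash equilibrium.

The following graph was used for win-lose games in~\cite{AOV2007,CLR2006}. For arbitrary payoffs we take the undirected version from~\cite{HHKW2013}.

\begin{definition}
The \emph{digraph} of $\G=(A,B)$ has the rows and the columns as vertices. It has an arc $i\to j$ of weight $A_{i,j}$ whenever $A_{i,j}\neq0$, and an arc $j\to i$ of weight $B_{i,j}$ whenever $B_{i,j}\neq0$. The game is \emph{planar} if the underlying undirected graph is planar.
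\end{definition}

Let $x$ assign a non-negative number to every vertex, and write $w(v,u)$ for the weight of the arc $v\to u$. We put
\[
\sigma(v):=\sum_{v\to u}w(v,u)\,x_u ,
\]
and call a vertex $v$ \emph{active} if $x_v>0$. The vector $x$ is \emph{$\eta$-stable} if
\begin{enumerate}[(i)]
\item some vertex is active,
\item $\sigma(v)\le 1$ for every vertex $v$, and
\item $\sigma(v)\ge 1-\eta$ for every active vertex $v$.
\end{enumerate}
Stable vectors are rescaled equilibria.

\begin{lemma}
\label{lemma:rescale}
Let $(p,r)$ be an $\eps$-well-supported equilibrium, and suppose that $\rho:=\max_i(Ar)_i$ and $\tau:=\max_j(p^TB)_j$ are both at least $\mu>0$. Then the vector with $x_i=p_i/\tau$ for rows and $x_j=r_j/\rho$ for columns is $(\eps/\mu)$-stable.
\end{lemma}

\begin{proof}
We have $\sigma(i)=(Ar)_i/\rho$ for a row $i$, and $\sigma(j)=(p^TB)_j/\tau$ for a column $j$. These numbers are at most $1$, and they are at least $1-\eps/\mu$ for strategies that are played. \qed
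\end{proof}

An instance of \PC{} consists of $N$ nodes and a set of gates, such that each node is the output of exactly one gate. The task is to give every node a value in $\{0,1,\bot\}$ so that all gates are satisfied. The values $0$ and $1$ are called \emph{pure}. There are two kinds of gates.
\begin{itemize}
\item A \textsf{NOR} gate has two inputs and one output. If both inputs are $0$, the output must be $1$. If some input is $1$, the output must be $0$.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output must be pure. If the input is pure, both outputs must equal it.
\end{itemize}

\begin{theorem}[\cite{DFHM2024}]
\label{theorem:purecircuit}
\PC{} is \textnormal{PPAD}-complete.
\end{theorem}

\section{Planar Circuits}
\label{section:circuits}

In this section we reduce \PC{} to planar circuits of a special form, in which every decision compares a sum of two values with another sum of two values. Because both sides have the same shape, the comparison is insensitive to a common affine distortion of the values. The games of the next section rely on this.

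\begin{definition}
\label{definition:circuit}
A \emph{comparison circuit} is a directed multigraph whose arcs are called \emph{wires}, and whose vertices are \emph{gates} of four kinds:
\begin{itemize}
\item \emph{constants}, labeled $0$ or $1$, with no input and one output;
\item \emph{forks}, with one input and two outputs;
\item \emph{adders}, with two inputs and one output;
\item \emph{comparators}, with a first and a second input and at most one output.
\end{itemize}
Tracing an input of an adder backwards through at most two forks must lead to a constant or a comparator. Tracing an input of a comparator backwards through at most two forks must lead to an adder. The directed paths found in this way are the \emph{routes} of the circuit.
\end{definition}

Suppose that each comparator $g$ is given a value $t_g\in[0,1]$. Let constants carry their labels, let forks copy, and let adders add. Each comparator $g$ then receives a first input $a_g$ and a second input $b_g$. Throughout the paper $\delta:=1/100$. We call $(t_g)$ a \emph{solution} if for every comparator $g$,
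\[
a_g-b_g>\delta\ \Rightarrow\ t_g\ge1-\delta
\qquad\text{and}\qquad
b_g-a_g>\delta\ \Rightarrow\ t_g\le\delta .
\]
We write $[a:b]$ for the value of a comparator with first input $a$ and second input $b$. A value \emph{represents} $0$ if it is at most $\delta$, represents $1$ if it is at least $1-\delta$, and represents $\bot$ otherwise.

\begin{lemma}
\label{lemma:circuit}
From a \PC{} instance on $N$ nodes one can construct, in polynomial time, a plane comparison circuit with $O(N^2)$ gates such that every solution of the circuit yields a solution of the instance.
\end{lemma}

\begin{proof}
We first make a constant close to one half. Take a comparator whose value $h$ is fed back through forks, so that $h=[0+1:h+h]$. If $h<(1-\delta)/2$ then $h\ge1-\delta$, and if $h>(1+\delta)/2$ then $h\le\delta$. Both are absurd, so $|h-\frac12|\le\delta/2$. One fork sends $h$ to the outside, and a second one supplies the two summands of $h+h$. This part of the circuit is a cycle with one doubled wire and a pendant tree, so it can be drawn with its output on the outer face. Each occurrence of $h$ below is a private copy of it, attached by a single wire.

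We use three \emph{blocks}. Their inputs $s,t\in[0,1]$ and their outputs are values of comparators.

\smallskip\noindent
\emph{The \textsf{NOR} block} outputs $[h+0:s+t]$. If $s,t\le\delta$, the first input exceeds the second by more than $\delta$, so the output represents $1$. If $s\ge1-\delta$ or $t\ge1-\delta$, the second input exceeds the first by more than $\delta$, so the output represents $0$.

\smallskip\noindent
\emph{The \textsf{SPLIT} block} computes $s+s$ with one fork and one adder, forks the result, and outputs $[s+s:h+0]$ and $[s+s:h+1]$. If $s$ represents a pure value, both outputs represent the same value. Moreover, the first output represents $1$ whenever $s\ge\frac12$, and the second represents $0$ whenever $s\le\frac12$. Hence at least one output is pure.

\smallskip\noindent
\emph{The \textsf{CROSS} block} forks $s$ and $t$, computes $s+t$, forks this sum, and outputs
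\[
s':=[s+t:t+h]\qquad\text{and}\qquad t':=[s+t:s+h].
\]
In the comparator for $s'$ the two inputs differ by $s-h$. So if $s$ represents a pure value, then $s'$ represents the same value, regardless of $t$. The same holds for $t$ and $t'$.

\smallskip
Apart from the pendant parts that supply constants, the \textsf{NOR} block is a tree and the \textsf{SPLIT} block is a tree with one doubled wire. Both can be drawn in a disc with their three terminals on the boundary, and by reflection in either cyclic order. Apart from the copies of $h$, the \textsf{CROSS} block consists of two cycles of length five that share the wire from the adder $s+t$ to its fork. Its outer boundary visits, in this order, the fork of $s$, the adder $s+t$, the fork of $t$, the adder $t+h$, the comparator $s'$, the fork of $s+t$, the comparator $t'$, and the adder $s+h$. The terminals thus appear in the cyclic order $s,t,s',t'$, as a crossing requires.

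Now replace each \textsf{NOR} gate of the instance by a \textsf{NOR} block and each \textsf{PURIFY} gate by a \textsf{SPLIT} block. If a node is used as an input $k\ge2$ times, distribute it by a tree of $k-1$ further \textsf{SPLIT} blocks. This gives $O(N)$ blocks and $O(N)$ connections between them. Draw the connections in general position with $O(N^2)$ crossings, and replace each crossing by a \textsf{CROSS} block. The result is a plane circuit with $O(N^2)$ gates that satisfies Definition~\ref{definition:circuit}.

Given a solution, assign to each node the value represented by the corresponding output of the block of its gate. If this value is pure, it is preserved by all \textsf{SPLIT} and \textsf{CROSS} blocks on the way to the gates that use the node. The properties of the \textsf{NOR} and \textsf{SPLIT} blocks then show that every gate of the instance is satisfied. \qed
\end{proof}

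\section{Three-Valued Games}
\label{section:threevalued}

We now prove Theorem~\ref{theorem:hardness}. Fix $\lambda<1$ with $\lambda\neq0$, and let $\C$ be a plane comparison circuit. We describe a game by its digraph, in which arcs of weight $1$ are called \emph{strong} and arcs of weight $\lambda$ are called \emph{weak}. The strong arcs will form a single ring that passes through all gates, and the weak arcs will follow the wires. We show that activity anywhere spreads around the whole ring, and that an active ring evaluates $\C$.

Fix an integer $L\ge67$, depending only on $\lambda$, such that
\begin{equation}
\label{equation:L}
2\lambda^{L+1}<\frac{1-\lambda}{1+\lambda}\qquad\text{if }\lambda>0 .
\end{equation}
All constants hidden in $O(\cdot)$ in this section depend only on $\lambda$.

\subsection{The Construction}

A row with a weak arc to a column is said to \emph{read} that column. A \emph{step} is a row $q$ and a column $z$ such that the arcs leaving $q$ are a strong arc to $z$ and one weak arc. The game is assembled from the following \emph{cells}. Each cell has an \emph{entry} row and an \emph{exit} column. Each of its inputs is placed at a row, which will read one column of another cell, and each of its outputs is placed at a column.

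\begin{itemize}
\item A \emph{delay} of length $k\ge1$ consists of steps $(q_1,z_1),\dots,(q_k,z_k)$. For $i<k$ there is a strong arc $z_i\to q_{i+1}$, and $q_{i+1}$ reads $z_i$. The entry and the input are at $q_1$. The exit and the output are at $z_k$.
\item A \emph{fork} is a delay of length one with two outputs at its column.
\item A \emph{constant} is a strong arc $q\to z$, with the entry at $q$ and with the exit and the output at $z$. The row $q$ reads nothing. If the label is $0$, we count $(q,z)$ as a step that reads the value zero.
\item An \emph{adder} has rows $q,q'$, columns $z,z'$, and strong arcs $q\to z\to q'\to z'$. In addition, $q$ reads $z'$. The inputs are at $q$ and $q'$, and the output is at $z$. The entry is $q$ and the exit is $z'$. We count $(q',z')$ as the last step of the route that ends at $q'$.
\item A \emph{comparator} has rows $w,q_1,q_2$, columns $s_1,s_2,m$, and strong arcs $w\to s_i\to q_i\to m$ for $i=1,2$. The first input is at $q_1$, the second is at $q_2$, and the output is at $s_2$. The entry is $w$ and the exit is $m$.
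\end{itemize}

The undirected graph of each cell is a path or a cycle. It can therefore be drawn in a disc so that the entry, the exit, the inputs and the outputs are all led to the boundary without crossings. A cell has at most three inputs and outputs in total, so the drawing or its mirror image presents them in any prescribed cyclic order.

Subdivide each wire of $\C$ by a delay, whose length will be chosen shortly. Replace each gate and each delay by a small disc containing its cell. The next lemma, proved in the appendix, provides the ring.

\begin{lemma}
\label{lemma:threading}
Let $H$ be a plane multigraph whose vertices are drawn as disjoint discs. Suppose that each disc has two marked boundary points, an entry and an exit, at which no edge is attached. One can find in polynomial time a simple oriented closed curve that passes through each disc exactly once, from its entry to its exit, and crosses each edge at most ten times.
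\end{lemma}

Let $\Gamma$ be such a curve. Replace each point where $\Gamma$ crosses a wire by a delay of length one. Its row receives the incoming parts of $\Gamma$ and of the wire, and its column receives the outgoing parts. This keeps the drawing plane. Each remaining piece of $\Gamma$ runs from the exit of one cell to the entry of the next, and we make it a strong arc in this direction. Each remaining piece of a wire runs from an output column to an input row, and we let this row read that column.

It remains to choose the lengths of the delays that subdivide the wires. Each wire of $\C$ is crossed at most $20$ times, so we can give it any total number of steps from $21$ upwards. We give exactly $21$ steps to each wire that enters a fork. Every other wire is the last wire of exactly one route. This route has at most $1+2(21+1)=45$ steps before that wire and at most one step after it. As $L\ge67$, we can choose the remaining lengths so that
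\[
\text{every route has exactly $L$ steps.}
\]

Let $\G=(A,B)$ be the resulting game. It is planar, and it has $n$ rows and $n$ columns, where $n$ is linear in the size of $\C$. Exactly one arc leaves each column and exactly one arc enters each row, and these arcs are strong. So $B$ is the identity after the columns are renumbered. At most three arcs leave any row and at most three enter any column. Hence $A$ is $3$-sparse, and its entries lie in $\{0,1,\lambda\}$.

\subsection{Stable Vectors}

Let $x$ be an $\eta$-stable vector of $\G$, where $\eta>0$ is a sufficiently small constant depending on $\lambda$. Write $\lambda^+:=\max(\lambda,0)$, and assume in particular that $\eta<1-\lambda^+$.

Every column has a strong arc coming from some row. If $\lambda>0$, condition~(ii) for that row bounds the value of the column by $1$. For either sign of $\lambda$ it follows that
\begin{equation}
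\label{equation:weak}
\text{a weak arc contributes at most $\lambda^+$ to $\sigma$.}
\end{equation}

\begin{lemma}
\label{lemma:active}
The entry of every cell is active, and so is every vertex of every delay, fork and constant.
\end{lemma}

\begin{proof}
If a column is active, then by~(iii) so is its only out-neighbor. If a row with at most one weak arc is active, then by~(iii) and~\eqref{equation:weak} its strong arcs contribute at least $1-\eta-\lambda^+>0$ to $\sigma$. Hence one of its strong out-neighbors is active.

The only rows with two weak arcs are the entries $q$ of adders. If such a row is active and $x_z=x_{z'}=0$, then $\sigma(q)\le\lambda^+<1-\eta$, a contradiction. So $z$ or $z'$ is active.

In all cases, an active vertex of a cell forces the exit of that cell to be active, and hence also the entry of the next cell along $\Gamma$. Some vertex is active by~(i), and $\Gamma$ is a closed curve through all cells. Thus all entries are active. In a delay, fork or constant, activity passes from the entry through every vertex. \qed
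\end{proof}

Put $\phi(t):=1-\lambda t$. Its $k$-th iterate has the form $\phi^k(t)=c_k+(-\lambda)^kt$. If a step $(q,z)$ reads the column $\alpha$, then $\sigma(q)=x_z+\lambda x_\alpha$. Therefore
\begin{equation}
\label{equation:step}
x_z\le\phi(x_\alpha),\qquad\text{and}\qquad x_z\ge\phi(x_\alpha)-\eta\ \text{ if $q$ is active.}
\end{equation}
The column of a constant has value $1\pm\eta$. This agrees with the label $1$, and also with our convention for the label $0$, since $\phi(0)=1$.

For each comparator $g$, let $t_g$ be the value $x_{s_2}$ of its output column. We have $t_g\in[0,1]$, because $\sigma(w)=x_{s_1}+x_{s_2}\le1$. We will show that $(t_g)$ is a solution of $\C$. Lemma~\ref{lemma:active} leaves open whether activity skips the middle of an adder, and we exclude this first.

\begin{lemma}
\label{lemma:adder}
Consider an adder whose inputs in $\C$ have the values $t$ and $t'$. Its output column satisfies
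\[
x_z=1-2\lambda c_L+(-\lambda)^{L+1}(t+t')\pm O(\eta).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the columns outside the cell that are read by $q$ and $q'$, and let $t$ and $t'$ be the corresponding inputs. By Lemma~\ref{lemma:active}, all steps on the two routes are active, except possibly $(q',z')$. So~\eqref{equation:step} gives
\[
x_\alpha=\phi^L(t)\pm O(\eta),\qquad
x_\beta=\phi^{L-1}(t')\pm O(\eta),\qquad
x_{z'}\le\phi^L(t')+O(\eta).
\]
Since $q$ is active,
\begin{equation}
\label{equation:adder}
1-\eta\le x_z+\lambda(x_\alpha+x_{z'})\le1 .
\end{equation}

We claim that $z$ is active. For $\lambda<0$ this is immediate from~\eqref{equation:adder}. For $\lambda>0$, the map $\phi$ contracts distances to its fixed point $1/(1+\lambda)$ by the factor $\lambda$. As $t,t'\in[0,1]$, both $x_\alpha$ and $x_{z'}$ are at most $1/(1+\lambda)+\lambda^L+O(\eta)$. Hence
\[
x_z\ge\frac{1-\lambda}{1+\lambda}-2\lambda^{L+1}-O(\eta),
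\]
which is positive for small $\eta$ by~\eqref{equation:L}.

It follows that $q'$ is active, and so $x_{z'}=\phi^L(t')\pm O(\eta)$. Substituting into~\eqref{equation:adder} proves the lemma. \qed
\end{proof}

\begin{lemma}
\label{lemma:solution}
The values $(t_g)$ are a solution of $\C$.
\end{lemma}

\begin{proof}
Let $g$ be a comparator with inputs $a_g$ and $b_g$. Each of them comes from an adder along a route of $L$ active steps. By Lemma~\ref{lemma:adder} and~\eqref{equation:step}, the columns read by $q_1$ and $q_2$ have the values
\[
\kappa+(-\lambda)^{2L+1}a_g\pm O(\eta)
\qquad\text{and}\qquad
\kappa+(-\lambda)^{2L+1}b_g\pm O(\eta),
\]
with the same constant $\kappa=\phi^L(1-2\lambda c_L)$. Both rows have a strong arc to $m$, so
\[
\sigma(q_1)-\sigma(q_2)=-\lambda^{2L+2}(a_g-b_g)\pm O(\eta).
\]
Note that $\lambda^{2L+2}$ is positive for either sign of $\lambda$.

Suppose that $a_g-b_g>\delta$. Since $\sigma(q_2)\le1$, for small $\eta$ we get $\sigma(q_1)<1-\eta$. Then $q_1$ is not active, and so neither is $s_1$. As $w$ is active, $t_g=x_{s_2}\ge1-\eta\ge1-\delta$. If instead $b_g-a_g>\delta$, the same argument shows that $s_2$ is not active, so $t_g=0$. \qed
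\end{proof}

To apply Lemma~\ref{lemma:rescale} we need the best payoffs to be positive and not too small. This takes an argument when $\lambda$ is negative.

\begin{lemma}
\label{lemma:payoff}
Let $K:=(1+2|\lambda|)^{2L+2}$. Every probability vector $r$ on the columns satisfies $\max_i(Ar)_i\ge1/(Kn)$.
\end{lemma}

\begin{proof}
For each column choose a row with a strong arc to it. Give the column depth $0$ if that row reads nothing, and otherwise one more than the largest depth of a column that the row reads. The columns $s_1,s_2$ of comparators and the columns of constants have depth $0$. Following weak arcs in this way traces at most two routes backwards, so the depth is well defined and at most $2L+2$.

Let $\rho:=\max_i(Ar)_i$. A column $j$ of depth $0$ satisfies $0\le r_j\le\rho$. For a column $j$ of positive depth, the chosen row has at most two weak arcs, and so $r_j\le\rho+2|\lambda|\max_{j'}r_{j'}$, where $j'$ ranges over the columns of smaller depth. By induction, a column of depth $d$ has $r_j\le(1+2|\lambda|)^d\rho$. Some column has $r_j\ge1/n$, and the claim follows. \qed
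\end{proof}

We can now finish the proof of Theorem~\ref{theorem:hardness}. Given a \PC{} instance on $N$ nodes, construct $\C$ by Lemma~\ref{lemma:circuit}, and then the game $\G$, which has $n=O(N^2)$. Put $c:=\eta/K$, and let $(p,r)$ be a $(c/n)$-well-supported equilibrium of $\G$. The best row earns at least $1/(Kn)$ by Lemma~\ref{lemma:payoff}. The best column earns at least $1/n$, because $B$ is the identity. Lemma~\ref{lemma:rescale} therefore turns $(p,r)$ into an $\eta$-stable vector. By Lemmas~\ref{lemma:solution} and~\ref{lemma:circuit}, this vector yields a solution of the instance. Hardness now follows from Theorem~\ref{theorem:purecircuit}. Membership in PPAD holds because it holds for exact equilibria of arbitrary bimatrix games~\cite{Papadimitriou1994}.

\section{Games without Positive Payoffs}
\label{section:nonpositive}

One easy class remains before we can conclude Theorem~\ref{theorem:dichotomy}.

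\begin{lemma}
\label{lemma:nonpositive}
A Nash equilibrium of a planar game without positive payoffs can be found in polynomial time.
\end{lemma}

\begin{proof}
If $A_{i,j}=B_{i,j}=0$ for some $i$ and $j$, then $(i,j)$ is a pure equilibrium. Otherwise the graph of the game is complete bipartite. Since it is planar, one player has at most two strategies, say the row player.

Take any equilibrium $(p,r)$. The vector $Ar$ has at most two coordinates. By Carath\'eodory's theorem there is a probability vector $r'$ with $Ar'=Ar$ that uses at most three columns, all of them played in $r$. Then $(p,r')$ is also an equilibrium. We find such an equilibrium by trying every set of rows and every set of at most three columns as supports, and solving a linear program for each choice. \qed
\end{proof}

Let $P$ be as in Theorem~\ref{theorem:dichotomy}. If $P$ has no positive element, Lemma~\ref{lemma:nonpositive} applies. If $P=\{0,a\}$ with $a>0$, we divide all payoffs by $a$ and use Theorem~\ref{theorem:winlose}. In every other case $P$ contains non-zero numbers $b<a$ with $a>0$. Take the games of Theorem~\ref{theorem:hardness} for $\lambda=b/a$, and multiply all payoffs by $a$. The resulting games are planar and $P$-valued, and they have the same Nash equilibria as before. This proves Theorem~\ref{theorem:dichotomy}.

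\section{General Planar Games}
\label{section:general}

Finally we prove Theorem~\ref{theorem:algorithm}. Its second statement holds because the reduction above produces games with $n=O(N^2)$. For the first, we combine planar separators with dynamic programming over discretized strategies, a method used for graphical games on trees by Kearns, Littman, and Singh~\cite{KLS2001}.

Let $k:=\lceil6/\eps\rceil$. Round all payoffs towards zero to multiples of $1/k$, which creates no new edges. A \emph{grid strategy} is a probability vector whose entries are multiples of $1/(kn)$. Call a pair of grid strategies \emph{acceptable} if there are multiples $\rho,\tau\in[-1,1]$ of $1/(k^2n)$ such that, in the rounded game,
\begin{enumerate}[(i)]
\item every row earns at most $\rho$, and at least $\rho-4/k$ if it is played;
\item every column earns at most $\tau$, and at least $\tau-4/k$ if it is played.
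\end{enumerate}

\begin{lemma}
\label{lemma:grid}
An acceptable pair exists, and every acceptable pair is an $\eps$-well-supported equilibrium of the original game.
\end{lemma}

The proof is in the appendix. To find an acceptable pair we try all values of $\rho$ and $\tau$. By the planar separator theorem~\cite{LT1979}, a tree decomposition of width $O(\sqrt n)$ can be computed in polynomial time, and we process it from the leaves upwards. A state at a bag records
\begin{itemize}
\item the probability of each vertex in the bag;
\item for each vertex in the bag, the payoff that it earns from vertices already forgotten;
\item the total probabilities of the forgotten rows and of the forgotten columns.
\end{itemize}
States in which a total exceeds $1$ are discarded, so all recorded payoffs are multiples of $1/(k^2n)$ in $[-1,1]$. Where two subtrees are joined, we require equal probabilities on the bag and add the other entries. When a vertex is forgotten, each of its neighbors is in the bag or has been forgotten earlier. Its full payoff is then known, so we check (i) or~(ii) for it, and we add its contributions to the remaining entries. At the root, where all vertices have been forgotten, we require both totals to equal $1$.

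Each bag has $(kn)^{O(\sqrt n)}$ states, so an acceptable pair is found in $(n/\eps)^{O(\sqrt n)}$ time. Together with Lemma~\ref{lemma:grid}, this proves Theorem~\ref{theorem:algorithm}.

\newpage
\appendix

\section{Omitted proofs}

\subsection{Section~\ref{section:threevalued}}

\begin{proof}[Lemma~\ref{lemma:threading}]
Make $H$ connected by adding auxiliary edges that cross nothing. Crossings of the curve with these edges will be ignored. Surround each disc by a thin annulus in which the incident edges run radially. Choose a spanning tree $T$, and consider the union of the discs, the annuli, and thin strips along the edges of $T$. Its boundary $\Gamma_0$ is a simple closed curve, which we orient arbitrarily. It crosses each edge outside $T$ twice, and it crosses no edge of $T$.

We now divert $\Gamma_0$ through each disc. Delete a short segment of $\Gamma_0$ on the outer circle of the annulus, away from all edges. This leaves an incoming and an outgoing loose end. Move both ends inwards at the same speed. While doing so, rotate them together, in the direction in which the outgoing end is ahead, until the incoming end is level with the entry. This takes less than one full turn. From then on let the incoming end move radially, and keep rotating the outgoing end until it is level with the exit. This again takes less than one full turn, and the outgoing end does not reach the angle of the incoming one. Finally, join the entry to the exit inside the disc.

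The two ends are at different angles at every radius, so they trace disjoint arcs and the curve stays simple. Each arc makes fewer than two turns, and so crosses each radial edge at most twice. An edge therefore gains at most four crossings at each of its two ends, and is crossed at most $2+4+4=10$ times. All steps can be carried out on the combinatorial embedding in polynomial time. \qed
\end{proof}

\subsection{Section~\ref{section:general}}

\begin{proof}[Lemma~\ref{lemma:grid}]
Start from a Nash equilibrium of the original game. Round each probability up or down to a multiple of $1/(kn)$, in such a way that the probabilities of each player still sum to $1$. Zero probabilities stay zero, and each strategy moves by at most $1/k$ in the $\ell_1$-norm. Rounding both the strategies and the payoffs thus changes the earnings of any row or column by at most $2/k$. So after rounding, every row that is played earns within $4/k$ of the best row, and likewise for columns. Taking $\rho$ and $\tau$ to be the best earnings shows that the pair is acceptable.

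Conversely, in an acceptable pair every played strategy earns within $4/k$ of the best one in the rounded game. Restoring the original payoffs changes all earnings by at most $1/k$. The pair is therefore a $(6/k)$-well-supported equilibrium of the original game, and $6/k\le\eps$. \qed
\end{proof}

\end{document}
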